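\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem*}{Problem}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Extremal Riemannian metrics on convex sets\\ and a converse to the Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
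Let $\mu$ be the uniform probability measure on a smooth convex body $\Omega\subset\R^n$. Kolesnikov and Milman posed the problem of minimizing $\int_\Omega\|\Ric_{g,\mu}^{-1}\|_{op}\,d\mu$ over Riemannian metrics $g$ in which $\Omega$ is convex or at least generalized mean-convex. We solve this problem for $n\ge3$: the infimum equals $\int_\Omega\dist(x,\partial\Omega)^2\,d\mu$, and it is not attained. We also show that the best uniform lower bound on $\Ric_{g,\mu}$ among mean-convex metrics is exactly the first Dirichlet eigenvalue of $\Omega$. Both results follow from a construction which converts a vector field satisfying Barta's inequality into a metric with a prescribed lower bound on its generalized Ricci tensor. The same construction shows that every weighted Dirichlet--Poincar\'e inequality on a ball is a limit of Brascamp--Lieb inequalities. The variant of the problem in which only convex metrics are admitted remains open.
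\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold carrying a probability measure $\mu=e^{-P}\vol_g$, and let
\[
\Ric_{g,\mu}:=\Ric_g+\Hess_gP
\]
be its Lichnerowicz--Bakry--\'Emery tensor. When this tensor is positive and $M$ is $g$-convex, the Riemannian form of the Brascamp--Lieb inequality \cite{BL} reads
\begin{equation}\label{eq:BL}
\Var_\mu(f)\le\int_M\Ric_{g,\mu}^{-1}(df,df)\,d\mu .
\end{equation}
Here $g$-convex means that $M$ is complete and oriented with locally convex boundary, or that its interior is geodesically convex \cite[Theorem 2.2]{KM}.

Only the right-hand side of \eqref{eq:BL} involves the metric. Kolesnikov and Milman \cite{KM} therefore proposed to prove inequalities for a given measure on a Euclidean domain $(\Omega,g_0)$ by searching for a good metric $g$. Convexity of the boundary is often lost in the process, so they also admitted metrics whose generalized mean curvature $H_{g,\mu}$ is non-negative. For such metrics \eqref{eq:BL} survives with a boundary term, or under Dirichlet conditions. With $\|\cdot\|_{op}$ denoting the Euclidean operator norm, set
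\[
J_\mu(g):=\int_\Omega\bigl\|\Ric_{g,\mu}^{-1}\bigr\|_{op}\,d\mu .
\]

\begin{problem*}[\cite{KM}]
Let $\mu$ be the uniform probability measure on a smooth convex body $\Omega\subset\R^n$. Minimize $J_\mu(g)$ over metrics with $\Ric_{g,\mu}>0$ for which $\Omega$ is $g$-convex or $H_{g,\mu}\ge0$.
\end{problem*}

The problem was motivated by the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{KLS}, and Hessian, product and conformal metrics were examined in \cite{KM}. The conjecture has since been proved \cite{BKL,SZ,BK}. One of its proofs, presented by Milman \cite{M26}, is based on the Hessian metric of the moment map. However, the estimate which that metric provides for $J_\mu$ in isotropic position is $O(\log n)$, and the proof has to avoid the operator norm. To our knowledge, the value of the infimum in the Problem has not been determined before. In this work we determine it for every smooth convex body of dimension $n\ge3$.

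\subsection{The extremal problem}

Denote by $\mathcal M(\Omega,\mu)$ the class of Riemannian metrics on $\Omega$, smooth up to the boundary, with $\Ric_{g,\mu}>0$ on $\Omega$ and $H_{g,\mu}\ge0$ on $\partial\Omega$.

\begin{thm}\label{thm:L1}
Let $\Omega\subset\R^n$, $n\ge3$, be a convex body with smooth boundary, and let $\mu$ be a probability measure with smooth positive density on $\Omega$. Then
\[
\inf_{g\in\mathcal M(\Omega,\mu)}\int_\Omega\bigl\|\Ric_{g,\mu}^{-1}\bigr\|_{op}\,d\mu
=\int_\Omega\dist(x,\partial\Omega)^2\,d\mu(x),
\]
and the infimum is not attained.
\end{thm}

Log-concavity of $\mu$ is not assumed. For the uniform measure, the $g$-convex competitors are worse by a factor of at least $(n+1)/2$, so we obtain the answer to the Problem.

\begin{cor}\label{cor:problem}
Let $\Omega$ be as above and let $\mu$ be uniform. The infimum in the Problem is not attained, and it equals
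\[
\int_\Omega\dist(x,\partial\Omega)^2\,d\mu\ \le\ \frac{2}{n(n+1)}\tr\Cov(\mu).
\]
In particular, it is at most $2/(n+1)$ in isotropic position.
\end{cor}

\subsection{Uniform curvature bounds}

One may also ask for the best pointwise bound $\Ric_{g,\mu}\ge\lambda g_0$. Let $\lambda_1^D(\Omega)$ denote the first Dirichlet eigenvalue of the Euclidean Laplacian.

\begin{thm}\label{thm:Linfty}
Let $\mu$ be the uniform probability measure on a convex body $\Omega\subset\R^n$, $n\ge3$, with smooth boundary. Then
\[
\sup\bigl\{\lambda\,:\,\Ric_{g,\mu}\ge\lambda g_0\ \text{ for some }g\in\mathcal M(\Omega,\mu)\bigr\}=\lambda_1^D(\Omega).
\]
\end{thm}

\subsection{A converse to the Brascamp--Lieb inequality}

Both theorems are consequences of a result which does not involve convexity. By an \emph{$n$-ball} we mean a smooth manifold diffeomorphic to the closed unit ball of $\R^n$.

\begin{dfn*}
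A smooth vector field $Z$ on an $n$-ball $M$ is called \emph{expanding} if:
\begin{enumerate}
\item it points strictly outward along $\partial M$;
\item it vanishes at an interior point $o$, at which all eigenvalues of $DZ$ have positive real part;
\item all of its backward trajectories converge to $o$.
\end{enumerate}
\end{dfn*}

\begin{thm}[Realization Theorem]\label{thm:realize}
Let $M$ be an $n$-ball, $n\ge3$, with a smooth positive measure $\mu$ and a smooth Riemannian metric $G$. Assume that some expanding vector field $Z$ satisfies
\begin{equation}\label{eq:Barta}
\dv_\mu Z>1+G(Z,Z)\quad\text{on }M .
\end{equation}
Then there is a smooth Riemannian metric $g$ on $M$ such that
\[
\Ric_{g,\mu}>G\ \text{ on }M,\qquad H_{g,\mu}>0\ \text{ on }\partial M .
\]
\end{thm}

The hypothesis involves $G$ only in the direction of $Z$, whereas the conclusion holds in all directions. Inequality \eqref{eq:Barta} is the classical condition of Barta \cite{Barta} and Hersch \cite{Hersch} ensuring that
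\[
\lambda_1^D(G,\mu):=\inf\Bigl\{\int_M G^{-1}(df,df)\,d\mu\,:\,f|_{\partial M}=0,\ \int_Mf^2\,d\mu=1\Bigr\}
\]
exceeds $1$. The additional requirement that $Z$ be expanding can be removed, at the price of reducing the density on an arbitrarily small set.

\begin{thm}\label{thm:converse}
Let $M$ be an $n$-ball, $n\ge3$, with a smooth positive probability measure $\mu$ and a smooth Riemannian metric $G$. Then $\lambda_1^D(G,\mu)$ is the supremum of all $\lambda>0$ with the following property. For every $\eps>0$ there are a smooth function $0<\omega\le1$ with $\mu\{\omega\ne1\}\le\eps$, and a smooth metric $g$, such that
\[
\Ric_{g,\omega\mu}>\lambda G,\qquad H_{g,\omega\mu}>0 .
\]
\end{thm}

In this sense the change-of-metric method is complete under Dirichlet conditions: it recovers the sharp constant in every weighted Poincar\'e inequality on a ball.

\subsection{The method and its limits}

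The metrics we construct belong to the class of warped products along the trajectories of $Z$, with very large spherical factor. When that factor is large, a slight change in the warping function creates as much tangential curvature as we wish, at almost no cost in the direction of $Z$. The difficulty is to close such a metric smoothly at $o$, keeping both the measure and the sign of the curvature. We do this with an explicit model whose shape is suggested by Bryant's steady soliton \cite{Bryant}. The gluing uses Moser's theorem on volume forms \cite{Moser}. The appearance of the distance function in Theorem \ref{thm:L1} reflects the duality between conductivities of fixed mass and Lipschitz functions, familiar from the work of Bouchitt\'e and Buttazzo \cite{BB}.

We do not determine the infimum of $J_\mu$ over $g$-convex metrics alone. A bound of order $\|\Cov(\mu)\|_{op}$ for that infimum would strengthen the KLS theorem, and it remains open. Our results give no new estimate on the KLS constant. They show instead that once mean-convex boundaries are admitted, the Problem is governed by the Dirichlet spectrum. The case $n=2$ is also left open, since our construction relies on the positive Ricci curvature of $S^{n-1}$.

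\section{Preliminaries}

\subsection{Weighted manifolds with boundary}

All objects on a compact manifold are smooth up to the boundary. The weighted divergence is defined by $\mathcal L_Z\mu=(\dv_\mu Z)\,\mu$, and does not depend on a metric. If $\mu=e^{-P}\vol_g$ and $\xi$ is the outer unit normal, the generalized mean curvature of the boundary is
\[
H_{g,\mu}:=\tr_g\mathrm{II}-\xi(P).
\]
Neither $\Ric_{g,\mu}$ nor $H_{g,\mu}$ changes when $\mu$ is multiplied by a constant.

We will use the following consequence of the generalized Reilly formula, proved in \cite{KMReilly} and restated in \cite[Theorem 6.1(3)]{KM} (take $N=\infty$ there).

\begin{thm}[Dirichlet Brascamp--Lieb inequality]\label{thm:DBL}
Let $(M,g,\mu)$ be a compact, connected and oriented weighted manifold with non-empty boundary. If $\Ric_{g,\mu}>0$ and $H_{g,\mu}\ge0$, then for all $f\in C^1(M)$ vanishing on $\partial M$,
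\[
\int_Mf^2\,d\mu\le\int_M\Ric_{g,\mu}^{-1}(df,df)\,d\mu .
\]
\end{thm}

By density, the inequality extends to $H^1_0(M)$.

\subsection{Warped products}

Let $g_S$, $\sigma$ and $\Hess_S$ denote the round metric, surface measure and Hessian on the unit sphere $S^{n-1}$.

\begin{lem}\label{lem:warped}
On the product of an interval and $S^{n-1}$, with coordinates $(t,s)$, consider
\[
g=w(t)^{-2}dt^2+\varphi(t)^2g_S,\qquad \mu=e^{F(t,s)}\,dt\,d\sigma .
\]
Put $\beta=w'/w$, $b=\varphi'/\varphi$ and $k=w^2\varphi^2$. For $X$ tangent to the sphere with $g_S(X,X)=1$,
\begin{align}
\Ric_{g,\mu}(\partial_t,\partial_t)&=-F_{tt}-\beta F_t-\beta'-\beta^2-(n-1)b^2,\label{eq:tt}\\
\Ric_{g,\mu}(\partial_t,X)&=-XF_t+b\,XF,\label{eq:tX}\\
\Ric_{g,\mu}(X,X)&=n-2-k\bigl(b'+(F_t+2\beta)b\bigr)-\Hess_SF(X,X).\label{eq:XX}
\end{align}
The generalized mean curvature of a level set of $t$, with respect to the normal $w\partial_t$, is $w(F_t+\beta)$.
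\end{lem}

\begin{proof}
Let $r$ be the arclength parameter, so that $\partial_r=w\partial_t$. The standard formulas for a warped product are
\[
\Ric_g=-(n-1)\frac{\varphi_{rr}}{\varphi}\,dr^2+\bigl((n-2)(1-\varphi_r^2)-\varphi\varphi_{rr}\bigr)g_S,
\qquad \tr_g\mathrm{II}=(n-1)\frac{\varphi_r}{\varphi},
\]
and
\begin{gather*}
\Hess_gP(\partial_r,\partial_r)=P_{rr},\qquad
\Hess_gP(\partial_r,X)=XP_r-\frac{\varphi_r}{\varphi}XP,\\
\Hess_gP(X,X)=\Hess_SP(X,X)+\varphi\varphi_rP_r .
\end{gather*}
It remains to substitute $P=-F-\log w+(n-1)\log\varphi$, together with $\varphi_r=\varphi wb$ and $\varphi_{rr}=\varphi w^2(b'+b^2+\beta b)$.
\end{proof}

\subsection{Expanding vector fields}

Multiplication by a smooth positive function preserves the class of expanding fields. If $Z$ is expanding, its backward flow $\Phi_{-\tau}:M\to M$ is defined for all $\tau\ge0$.

\begin{lem}\label{lem:flow}
Let $Z$ be expanding.
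\begin{enumerate}
\item As $\tau\to\infty$, the maps $\Phi_{-\tau}$ converge to the constant map $o$, exponentially fast in every $C^j$ norm.
\item Let $D,f$ be smooth functions. Assume either that $D(o)>0$, or that $D\equiv0$ and $f(o)=0$. Then
\begin{equation}\label{eq:transport}
v(x)=\int_0^\infty f(\Phi_{-\tau}x)\exp\Bigl(-\int_0^\tau D(\Phi_{-\tau'}x)\,d\tau'\Bigr)d\tau
\end{equation}
is a smooth solution of $Zv+Dv=f$ on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose coordinates at $o$ in which the symmetric part of $DZ(o)$ is positive definite. A small coordinate ball is then invariant under the backward flow, and $\Phi_{-1}$ is a strict contraction on it. By compactness, $\Phi_{-\tau}(M)$ lies in this ball for all large $\tau$. The first derivatives of the iterates of a strict contraction decay exponentially. By the chain rule and induction on the order, so do the higher derivatives. This proves (1).

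By (1), the integral \eqref{eq:transport} converges together with all of its $x$-derivatives. The equation follows by differentiating $v$ along a trajectory.
\end{proof}

Let $B$ be the closed Euclidean unit ball.

\begin{lem}\label{lem:normal}
Let $Y$ be expanding, with flow $\Phi$, and let $\nu$ be a smooth positive measure with $\dv_\nu Y\equiv n$. Then there are $c>0$ and a diffeomorphism $\Theta:B\to M$ such that $\Theta^*\nu=c\,dx$ and
\begin{equation}\label{eq:collar}
\Theta(e^ts)=\Phi_t(\Theta(s))\qquad\text{for $s\in S^{n-1}$ and $t\le0$ close to $0$.}
\end{equation}
\end{lem}

\begin{proof}
Start with any diffeomorphism $\Theta:B\to M$. The flux $\iota_Y\nu$ is a smooth positive measure on $\partial M$, of total mass $n\nu(M)$. By Moser's theorem \cite{Moser}, we may compose $\Theta|_{S^{n-1}}$ with a diffeomorphism isotopic to the identity, so that the flux pulls back to $c\,\sigma$. Here $c\,\sigma(S^{n-1})=n\nu(M)$. The isotopy extends this diffeomorphism to $B$. By uniqueness of collars \cite[Chapter 8]{Hirsch}, we may next arrange \eqref{eq:collar} without changing the boundary values.

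Since $\dv_\nu Y=n$, we now have $\Theta^*\nu=c\,e^{nt}dt\,d\sigma=c\,dx$ near $S^{n-1}$. The measures $\Theta^*\nu$ and $c\,dx$ also have the same total mass. Their difference thus has a primitive with compact support in the interior of $B$. Moser's argument then corrects $\Theta$ by a compactly supported diffeomorphism, giving $\Theta^*\nu=c\,dx$ everywhere.
\end{proof}

\section{A model metric}

Write $x=e^ts$ for $x\in\R^n\setminus\{0\}$, so that $g_0=|x|^2(dt^2+g_S)$ and $dx=e^{nt}dt\,d\sigma$. Define the smooth function $\ell\ge0$ on $\R^n$ by
\[
\ell e^{\ell}=|x|^2,
\]
and set
\begin{equation}\label{eq:model}
g_*:=\frac{\ell}{\ell+9}\,dt^2+\frac{\ell}{9}\,g_S
=\frac{e^{-\ell}}{9}\,g_0-\frac{e^{-2\ell}}{9(\ell+9)}\,\langle x,dx\rangle^2 .
\end{equation}
The second expression shows that $g_*$ is a smooth Riemannian metric on all of $\R^n$. Since $\ell\sim2t$ as $t\to\infty$, it opens like a paraboloid.

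Differentiating $\ell+\log\ell=2t$ gives $\ell'=2\ell/(1+\ell)$. In the notation of Lemma \ref{lem:warped}, we thus have
\begin{equation}\label{eq:data}
w^2=1+\frac9\ell,\qquad\varphi^2=\frac\ell9,\qquad k=1+\frac\ell9,\qquad b=\frac1{1+\ell},\qquad\beta=-\frac bk .
\end{equation}
For Lebesgue measure the mixed term \eqref{eq:tX} vanishes. Denote the other two components by
\begin{equation}\label{eq:RT}
\begin{aligned}
\mathcal R_*&:=-n\beta-\beta'-\beta^2-(n-1)b^2,\\
\mathcal T_*&:=n-2-k\bigl(b'+(n+2\beta)b\bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:model}
If $n\ge3$, then
\[
\mathcal R_*\ge\tfrac23\,b^2(1-b),\qquad\mathcal T_*\ge\tfrac29\,(1-b).
\]
In particular, $\Ric_{g_*,dx}>0$ on all of $\R^n$.
\end{prop}

\begin{proof}
Put $y=1/k\in(0,1]$ and $z=kb$. From \eqref{eq:data},
\[
z=1-\tfrac89(1-b),\qquad\beta=-by,\qquad b'=-2b^2(1-b),\qquad y'=-2by(1-y).
\]
Substituting these, and then using $1/z-1\ge1-z$, we obtain
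\begin{align*}
\mathcal R_*&=b^2\Bigl[\frac nz-(n-1)-y^2-2y(1-b)-2y(1-y)\Bigr]\\
&=b^2\Bigl[n\Bigl(\frac1z-1\Bigr)+(1-y)^2-2y(1-b)\Bigr]
\ge b^2(1-b)\Bigl(\frac{8n}9-2\Bigr).
\end{align*}
Similarly,
\[
\mathcal T_*=n-2+2zb(1-b)-nz+2b^2=(1-b)\Bigl(\frac{8n}9-2-\frac{16}9\,b(1-b)\Bigr).
\]
The two estimates follow, since $8n/9-2\ge2/3$ and $b(1-b)\le1/4$. They give positivity away from the origin. As $x\to0$ we have $b\to1$ and $(1-b)/|x|^2\to1$, so $\Ric_{g_*,dx}\ge\frac29g_0$ at the origin by continuity.
\end{proof}

\section{Proof of the Realization Theorem}

Throughout this section, $|\cdot|$ denotes the length of a vector or covector with respect to $G$.

\subsection{Changing the speed}

\begin{lem}\label{lem:speed}
Under the assumptions of Theorem \ref{thm:realize}, there are an expanding field $Y$ and $\delta>0$ such that $m:=\dv_\mu Y$ satisfies
\begin{equation}\label{eq:Y}
m>0,\qquad m(o)=n,\qquad -Ym\ge(1+\delta)|Y|^2 .
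\end{equation}
\end{lem}

\begin{proof}
Put $D=\dv_\mu Z$. By compactness, there is $\delta>0$ such that $q:=(1+\delta)|Z|^2\le D-1$. Since $q(o)=0$, Lemma \ref{lem:flow} provides a smooth function $m>0$ with $Z\log m=-q$. Let $v>0$ be the solution \eqref{eq:transport} of $Zv+Dv=m$. If $\Psi$ denotes the flow of $Z$, then
\[
v(x)=m(x)\int_0^\infty\exp\Bigl(\int_0^\tau(q-D)(\Psi_{-\tau'}x)\,d\tau'\Bigr)d\tau\le m(x).
\]
Hence $Y=vZ$ satisfies $\dv_\mu Y=m$ and
\[
-Ym=vmq\ge v^2q=(1+\delta)|Y|^2 .
\]
This inequality is homogeneous in $Y$, so we may multiply $Y$ by a positive constant to achieve $m(o)=n$.
\end{proof}

Fix this field $Y$, let $\Phi$ be its flow, and put $\rho:=|Y|$. The function $\rho$ is comparable to the distance from $o$, which is the only zero of $Y$ and is non-degenerate. Since $m$ decreases along the flow, it attains its maximum at $o$. Consequently, for some constant $C_0$,
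\begin{equation}\label{eq:m}
0\le n-m\le C_0\rho^2,\qquad|dm|\le C_0\rho .
\end{equation}

\subsection{Transplanting the model}

By Lemma \ref{lem:flow}, there is a smooth function $h$ with $Yh=n-m$ and $h(o)=0$. The measure $\nu:=e^h\mu$ satisfies $\dv_\nu Y=n$. Let $\Theta$ and $c$ be given by Lemma \ref{lem:normal}.

We use the coordinates
\[
(-\infty,0]\times S^{n-1}\ni(t,s)\mapsto\Phi_t(\Theta(s)).
\]
In these coordinates $Y=\partial_t$, the boundary is $\{t=0\}$, and
\begin{equation}\label{eq:F}
\mu=e^F\,dt\,d\sigma,\qquad F=\log c+nt-h,\qquad F_t=m .
\end{equation}
Define
\[
\eta(t):=\sup\bigl(|X|+|Xh|+|\Hess_Sh(X,X)|\bigr),
\]
where the supremum is over $g_S$-unit vectors $X$ tangent to $\{t\}\times S^{n-1}$. By Lemma \ref{lem:flow}, the function $\eta$ is bounded and
\begin{equation}\label{eq:eta}
\eta(t)\to0\qquad\text{as }t\to-\infty .
\end{equation}

For $R>0$, define $\Theta_R:e^RB\to M$ by
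\[
\Theta_R(x)=\Phi_{-R}(\Theta(x))\quad(x\in B),\qquad
\Theta_R(e^\tau s)=\Phi_{\tau-R}(\Theta(s))\quad(0\le\tau\le R).
\]
The two definitions fit together smoothly by \eqref{eq:collar}. Every point outside $\Phi_{-R}(M)$ reaches $\partial M$, transversally, at a unique forward time smaller than $R$. Hence $\Theta_R$ is a diffeomorphism. Moreover,
\begin{equation}\label{eq:ThetaR}
\Theta_R^*\nu=c\,e^{-nR}\,dx .
\end{equation}
The push-forward of $g_*$ under $\Theta_R$ is a smooth metric on $M$. On $\{-R\le t\le0\}$ it equals
\[
w(t+R)^{-2}dt^2+\varphi(t+R)^2g_S .
\]

We now modify it near the boundary. Let $T>0$ be a number to be specified below, independently of $R$. Fix a smooth convex function $\chi\ge0$ on $(-\infty,0]$ which vanishes for $t\le-T-1$ and satisfies $\chi'>0$ on $[-T,0]$. For $R>T+1$, set $\eps=R^{-1/2}$ and define
\begin{equation}\label{eq:gR}
g_R:=w(t+R)^{-2}dt^2+e^{-2\eps\chi(t)}\varphi(t+R)^2g_S\qquad\text{on }\{-R\le t\le0\}.
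\end{equation}
On the rest of $M$, let $g_R:=(\Theta_R)_*g_*$. We claim that $g_R$ has the required properties when $R$ is large.

\subsection{Curvature estimates}

From now on, the model functions $w,\beta,b,k,\mathcal R_*,\mathcal T_*$ are evaluated at $t+R$. In applying Lemma \ref{lem:warped} to $g_R$, we only need to replace $b$ and $k$ by
\[
\tilde b=b-\eps\chi',\qquad\tilde k=e^{-2\eps\chi}k .
\]
Choose $\tau_0>0$ so large that $b\le\min\{1/2,\ \delta/(4C_0)\}$ whenever $t+R\ge\tau_0$. In this range, Proposition \ref{prop:model} gives
\begin{equation}\label{eq:modelbounds}
\mathcal R_*\ge b^2/3,\qquad\mathcal T_*\ge1/9 .
\end{equation}
On the compact set $\{-T-1\le t\le0\}$, the functions $\rho$ and $m$ are bounded away from zero, while $\eps$ and $\beta$ tend to zero uniformly as $R\to\infty$. Hence, given $T$, for all sufficiently large $R>T+1+\tau_0$ we have on this set
\begin{equation}\label{eq:largeR}
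\eps\chi'\le\rho,\qquad(n-1)(\eps\chi')^2\le\frac\delta4\rho^2,\qquad m+2\beta\ge\frac12\min_Mm .
\end{equation}

Put $Q:=\Ric_{g_R,\mu}-G$. We first estimate its components in the range $\tau_0-R\le t\le0$. Let $X$ be a $g_S$-unit vector tangent to the sphere.

By \eqref{eq:tt}, \eqref{eq:RT} and \eqref{eq:F},
\[
Q(\partial_t,\partial_t)=\mathcal R_*+(-Ym-\rho^2)+\beta(n-m)+(n-1)(b^2-\tilde b^2).
\]
The second term is at least $\delta\rho^2$, by \eqref{eq:Y}. The third is at least $-\delta\rho^2/4$, by \eqref{eq:m} and $|\beta|\le b$. The fourth is at least $-(n-1)(\eps\chi')^2\ge-\delta\rho^2/4$. Thus
\begin{equation}\label{eq:Qtt}
Q(\partial_t,\partial_t)\ge\frac{b^2}3+\frac\delta2\rho^2>0 .
\end{equation}

By \eqref{eq:tX}, we have $Q(\partial_t,X)=-Xm-\tilde b\,Xh-G(Y,X)$. Therefore, by \eqref{eq:m} and \eqref{eq:largeR},
\[
|Q(\partial_t,X)|\le\bigl((C_0+2)\rho+b\bigr)\eta .
\]
Combining this with \eqref{eq:Qtt} gives
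\begin{equation}\label{eq:QtX}
\frac{Q(\partial_t,X)^2}{Q(\partial_t,\partial_t)}\le C_1\eta^2,
\end{equation}
where $C_1$ depends only on $C_0$ and $\delta$.

Finally, since $m\le n$ and $kb>0$, we have $k\bigl(b'+(m+2\beta)b\bigr)\le n-2-\mathcal T_*$. Hence \eqref{eq:XX} gives
\[
Q(X,X)\ge(1-e^{-2\eps\chi})(n-2)+e^{-2\eps\chi}\mathcal T_*+S_R-\eta-\eta^2,
\]
where
\[
S_R:=\eps\tilde k\bigl(\chi''+(m+2\beta)\chi'\bigr).
\]
By \eqref{eq:largeR} and the convexity of $\chi$, we have $S_R\ge0$. Using \eqref{eq:modelbounds} and \eqref{eq:QtX}, we conclude that
\begin{equation}\label{eq:Schur}
Q(X,X)-\frac{Q(\partial_t,X)^2}{Q(\partial_t,\partial_t)}\ge\frac19+S_R-\eta-(1+C_1)\eta^2 .
\end{equation}
In view of \eqref{eq:Qtt}, the form $Q$ is positive definite wherever the right-hand side of \eqref{eq:Schur} is positive.

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Using \eqref{eq:eta}, fix $T$ so that
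\[
\eta+(1+C_1)\eta^2<\frac19\qquad\text{for all }t\le-T .
\]
This is possible because $\eta$ and $C_1$ do not depend on $T$, $\chi$ or $R$. We now let $R\to\infty$ and consider three regions, which together cover $M$.

\smallskip\noindent\emph{The region $\tau_0-R\le t\le-T$.} Here the right-hand side of \eqref{eq:Schur} is positive by the choice of $T$.

\smallskip\noindent\emph{The region $-T\le t\le0$.} Here $\chi'$ is bounded below by a positive constant. By \eqref{eq:data}, we have $\eps\tilde k\sim\frac29\sqrt R$ uniformly. Therefore $S_R\to\infty$ uniformly, by \eqref{eq:largeR}. Since $\eta$ is bounded, the right-hand side of \eqref{eq:Schur} is positive for large $R$.

\smallskip\noindent\emph{The core $\Theta_R(e^{\tau_0}B)$.} By \eqref{eq:ThetaR} and $\mu=e^{-h}\nu$, on the fixed ball $e^{\tau_0}B$ we have
\[
\Theta_R^*Q=\Ric_{g_*,dx}+\Hess_{g_*}(h\circ\Theta_R)-\Theta_R^*G .
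\]
On this ball $\Theta_R=\Phi_{\tau_0-R}\circ\Theta_{\tau_0}$, which converges to a constant map in $C^2$. The last two terms therefore tend to zero uniformly. The first is positive definite by Proposition \ref{prop:model}, and does not depend on $R$.

\smallskip
Thus $\Ric_{g_R,\mu}>G$ on $M$ for all large $R$. By Lemma \ref{lem:warped}, the generalized mean curvature of $\partial M$ is $w(m+\beta)$. It is positive for large $R$, since $m>0$ and $\beta\to0$.
\end{proof}

\begin{example}
Let $\mu$ be uniform on a smooth convex body $\Omega\subset\R^n$, $n\ge3$, with the origin in its interior. The field $Z=2x/n$ is expanding and has divergence $2$. Hence, for each $\eps>0$, there is $g\in\mathcal M(\Omega,\mu)$ with
\[
\Ric_{g,\mu}>\frac{n^2}{4(|x|^2+\eps)}\,g_0 ,
\]
where $|x|$ is the Euclidean norm. Theorem \ref{thm:DBL} then yields Hardy's inequality
\[
\int_\Omega f^2\,d\mu\le\frac4{n^2}\int_\Omega|x|^2|\nabla f|^2\,d\mu\qquad(f|_{\partial\Omega}=0).
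\]
In \cite[Section 6]{KM}, this constant is reached with conformal metrics by passing to a negative generalized dimension. Here the tensor $\Ric_{g,\mu}$ itself suffices.
\end{example}

\section{Extremal metrics on convex sets}

In this section $|\cdot|$, $\nabla$ and $D^2$ are Euclidean. We will use the following observation. Suppose that a smooth field $Z$ on $\Omega$ points strictly outward along $\partial\Omega$, vanishes at an interior point $o$, and that the symmetric part of $DZ$ is at least $\kappa\,\mathrm{Id}$ for some $\kappa>0$. Then $\langle Z(x),x-o\rangle\ge\kappa|x-o|^2$, so $Z$ is expanding.

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem \ref{thm:Linfty}]
By Theorem \ref{thm:DBL}, the supremum is at most $\lambda_1:=\lambda_1^D(\Omega)$.

Conversely, let $0<\lambda<\lambda_1$. The positive first Dirichlet eigenfunction $u$ is smooth on $\Omega$, and it is log-concave by a theorem of Brascamp and Lieb \cite{BL}. Translate so that $u$ attains its maximum at the origin. For $\theta\in(0,1)$, the function $u_\theta(x)=u(\theta x)$ is positive on all of $\Omega$ and satisfies $-\Delta u_\theta=\theta^2\lambda_1u_\theta$. Choose $\theta$ so close to $1$ that $\theta^2\lambda_1>\lambda$ and that $-\nabla u_\theta$ points strictly outward along $\partial\Omega$. The latter is possible by Hopf's lemma.

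The field $Z_0=-\lambda^{-1}\nabla\log u_\theta$ vanishes at the origin, has $DZ_0\ge0$, and satisfies
\[
\dv Z_0=\frac{\theta^2\lambda_1}{\lambda}+\lambda|Z_0|^2>1+\lambda|Z_0|^2 .
\]
For small $\kappa>0$, the field $Z=Z_0+\kappa x$ satisfies the same strict inequality, and it is expanding. It remains to apply Theorem \ref{thm:realize} with $G=\lambda g_0$.
\end{proof}

\subsection{The averaged bound}

\begin{prop}\label{prop:concave}
Let $\Omega,\mu$ be as in Theorem \ref{thm:L1}. Let $u>0$ be a smooth function on $\Omega$ with $D^2u<0$, such that $-\nabla u$ points strictly outward along $\partial\Omega$. Then
\[
\inf_{g\in\mathcal M(\Omega,\mu)}J_\mu(g)\le\int_\Omega\frac{u^2}{|\nabla u|^2}\,d\mu .
\]
\end{prop}

\begin{proof}
The maximum of $u$ is attained at an interior point $o$. The field $Z_0=-\nabla u$ is expanding, and $\dv_\mu Z_0(o)=-\Delta u(o)>0$. By Lemma \ref{lem:flow}, there is a smooth function $a>0$ with
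\[
\dv_\mu(aZ_0)=u .
\]
Given $\gamma>1$, put $Z=\gamma aZ_0/u$ and $G=g_0/(\gamma a)$. Then
\[
\dv_\mu Z=\gamma+\frac{\gamma a|\nabla u|^2}{u^2}=\gamma+G(Z,Z).
\]
Theorem \ref{thm:realize} provides $g\in\mathcal M(\Omega,\mu)$ with $\|\Ric_{g,\mu}^{-1}\|_{op}\le\gamma a$. Letting $\gamma\to1$, we see that the infimum is at most $\int a\,d\mu$.

To estimate this integral, let $\psi=u/(|\nabla u|^2+\kappa)$ with $\kappa>0$. By concavity,
\[
Z_0|\nabla u|^2=-2\langle D^2u\,\nabla u,\nabla u\rangle\ge0,
\qquad\text{so}\qquad
-Z_0\psi\ge\frac{|\nabla u|^2}{|\nabla u|^2+\kappa}.
\]
We integrate by parts. The boundary term is non-negative because $Z_0$ points outward, and hence
\[
\int_\Omega\psi u\,d\mu=\int_\Omega\psi\dv_\mu(aZ_0)\,d\mu
\ge-\int_\Omega a\,Z_0\psi\,d\mu
\ge\int_\Omega\frac{a|\nabla u|^2}{|\nabla u|^2+\kappa}\,d\mu .
\]
Since $\nabla u$ vanishes only at $o$, the assertion follows by monotone convergence as $\kappa\to0$.
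\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Let $d_\Omega:\R^n\to\R$ be the signed distance to $\partial\Omega$, taken positive inside $\Omega$. This function is concave and $1$-Lipschitz, it is smooth near $\partial\Omega$, and $|\nabla d_\Omega|=1$ almost everywhere.

Let $g\in\mathcal M(\Omega,\mu)$. Applying Theorem \ref{thm:DBL} to $d_\Omega\in H^1_0(\Omega)$ gives
\[
\int_\Omega d_\Omega^2\,d\mu\le\int_\Omega\langle\Ric_{g,\mu}^{-1}\nabla d_\Omega,\nabla d_\Omega\rangle\,d\mu\le J_\mu(g).
\]
The first inequality is strict. Otherwise $d_\Omega$ would be an extremal in Theorem \ref{thm:DBL}, and hence a weak solution of the elliptic equation
\[
-\dv_\mu\bigl(\Ric_{g,\mu}^{-1}\nabla d_\Omega\bigr)=d_\Omega ,
\]
whose coefficients are smooth. It would then be smooth in the interior, with $|\nabla d_\Omega|\equiv1$. This is impossible at its maximum point.

For the upper bound, choose $L$ with $|x|<L$ on $\Omega$, and let $0<\eps<1/(2L)$. Let $\zeta_\alpha\ge0$ be a standard mollifier supported in the ball of radius $\alpha$, and put
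\[
u_\alpha:=d_\Omega*\zeta_\alpha+\alpha+\eps(L^2-|x|^2).
\]
Then $u_\alpha>0$ and $D^2u_\alpha\le-2\eps\,\mathrm{Id}$ on $\Omega$. As $\alpha\to0$, the outer normal derivative of $u_\alpha$ is at most $-1+2\eps L+o(1)$, uniformly on $\partial\Omega$. So Proposition \ref{prop:concave} applies to $u_\alpha$ for small $\alpha$.

If $o_\alpha$ is the maximum point of $u_\alpha$, then $|\nabla u_\alpha(x)|\ge2\eps|x-o_\alpha|$. Since $n\ge3$, the functions $u_\alpha^2/|\nabla u_\alpha|^2$ are bounded in $L^{5/4}(\mu)$ as $\alpha\to0$, and hence uniformly integrable. Moreover, $\nabla u_\alpha\to\nabla d_\Omega-2\eps x$ almost everywhere. It follows that
\[
\inf_{g\in\mathcal M(\Omega,\mu)}J_\mu(g)
\le\lim_{\alpha\to0}\int_\Omega\frac{u_\alpha^2}{|\nabla u_\alpha|^2}\,d\mu
\le\int_\Omega\frac{(d_\Omega+\eps L^2)^2}{(1-2\eps L)^2}\,d\mu .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

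\begin{proof}[Proof of Corollary \ref{cor:problem}]
Place the barycenter at the origin. A uniform random point of $\Omega$ can be written as $ry$, where $y\in\partial\Omega$, and where $r$ is independent of $y$ and has density $nr^{n-1}$ on $[0,1]$. We have
\[
d_\Omega(ry)\le(1-r)|y|,\qquad\mathbb E(1-r)^2=\frac2{(n+1)(n+2)},\qquad\mathbb E\,r^2=\frac n{n+2}.
\]
Consequently,
\[
\int_\Omega d_\Omega^2\,d\mu\le\frac2{n(n+1)}\int_\Omega|x|^2\,d\mu\le\frac2{n+1}\|\Cov(\mu)\|_{op}.
\]
If $\Omega$ is $g$-convex, then \eqref{eq:BL} applied to linear functions gives $J_\mu(g)\ge\|\Cov(\mu)\|_{op}$. Such metrics therefore do not affect the infimum, and the corollary follows from Theorem \ref{thm:L1}.
\end{proof}

\begin{rem}
The inequality in Corollary \ref{cor:problem} is an equality for Euclidean balls. For the unit ball, the value of the Problem is $2/((n+1)(n+2))$.
\end{rem}

\section{General weights}

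For a general metric $G$, the ground state may have many critical points, and its gradient need not be expanding. We confine all of them to an embedded ball of small measure, and modify the field and the density there.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that $\lambda$ has the stated property. By Theorem \ref{thm:DBL}, every $f\in C^1(M)$ vanishing on $\partial M$ satisfies
\[
\lambda\int_Mf^2\omega\,d\mu\le\int_MG^{-1}(df,df)\,\omega\,d\mu .
\]
Letting $\eps\to0$ gives $\lambda\le\lambda_1^D(G,\mu)$.

Conversely, let $0<\lambda<\lambda_1^D(G,\mu)$. Replacing $G$ by $\lambda G$, we may assume that $\lambda=1$. Choose $\gamma$ with $1<\gamma<\lambda_1^D(G,\mu)$, and write $\Delta_{G,\mu}=\dv_\mu\nabla_G$. The Dirichlet problem
\[
(-\Delta_{G,\mu}-\gamma)v=\gamma,\qquad v|_{\partial M}=0
\]
has a smooth solution. By the maximum principle and Hopf's lemma, $v$ is positive in the interior and has negative outer normal derivative. The field $Z=-\nabla_G\log(1+v)$ therefore points strictly outward, and
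\[
\dv_\mu Z=\gamma+G(Z,Z).
\]

Let $\Psi$ be the flow of $Z$, and put $M_\tau=\Psi_{-\tau}(M)$ for $\tau>0$. This is an embedded $n$-ball, and $Z$ points strictly outward along its boundary. Since $\dv_\mu Z>1$, we have $\mu(M_\tau)\le e^{-\tau}$. Fix $\tau$ with $e^{-\tau}\le\eps$.

Identify $M_\tau$ with the Euclidean unit ball, with coordinate $y$. Choose $\kappa\in(0,1/2)$ so that $Z|y|^2>0$ for $1-2\kappa\le|y|\le1$. Let $\zeta:M_\tau\to[0,1]$ be smooth, equal to $0$ for $|y|\le1-2\kappa$ and to $1$ for $|y|\ge1-\kappa$. Define
\[
Z'=(1-\zeta)\,y\cdot\partial_y+\zeta Z\quad\text{on }M_\tau,\qquad Z'=Z\quad\text{on }M\setminus M_\tau .
\]
Every backward trajectory of $Z'$ enters $M_\tau$. There $Z'|y|^2>0$ for $y\ne0$, and $Z'=y\cdot\partial_y$ near $y=0$. Hence $Z'$ is expanding.

At $y=0$ we have $Z'=0$ and $\dv_\mu Z'=n>1$. Thus the set
\[
E:=\bigl\{\dv_\mu Z'\le1+G(Z',Z')\bigr\}
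\]
is a compact subset of $\{0<|y|\le1-\kappa\}$. Let $\psi\ge0$ be a smooth non-increasing function of $|y|^2$, with strictly negative derivative for $|y|\le1-\kappa$, which vanishes near $|y|=1$. Extend it by zero to $M$. Then $Z'\psi\le0$ on $M$ and $Z'\psi<0$ on $E$. For $\omega=e^{-K\psi}$ with $K$ large, we obtain
\[
\dv_{\omega\mu}Z'=\dv_\mu Z'-K\,Z'\psi>1+G(Z',Z')\qquad\text{on }M .
\]
Since $\omega=1$ outside $M_\tau$, Theorem \ref{thm:realize} applied to $\omega\mu$ completes the proof.
\end{proof}

\end{document}
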